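\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Associated and self-associated cones beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two proper convex cones in $\R^n$ are associated if their complete hyperbolic affine spheres are isometric. A cone is self-associated if it is linearly isomorphic to each of its associates. Hildebrand classified the self-associated cones in $\R^3$ and asked what happens for $n>3$. We show that in $\R^4$ the affine metric determines the cubic form up to sign, except for three classes: warped cones over a three-dimensional cone, ruled cones, and an explicit family of separable cones given by elliptic functions. In each class we find all compatible cubic forms. This yields a classification of the self-associated cones in $\R^4$, in which new examples arise from maximal surfaces in anti-de Sitter space. For every $n\ge4$ we prove that the cones whose only associates are themselves and their duals contain an open dense set. In each such dimension there are nevertheless irreducible self-associated cones with a continuous group of isometries that does not preserve the cubic form.
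\end{abstract}

\section{Introduction}

In this work we determine when two convex cones in $\R^4$ have isometric affine spheres, and we use the answer to extend the classification of self-associated cones in \cite{Hil} from $\R^3$ to $\R^4$. We also treat generic cones, and construct exceptional ones, in every dimension $n\ge4$. This answers Problem~2 of \cite{Hil} for all $n>3$. It answers Problem~1 for $n=4$, with the reservation that one of the resulting classes is characterized but not parametrized.

\subsection{Background}

A \emph{cone} is a closed convex cone $K\subset\R^n$ with non-empty interior which contains no line. Put $m=n-1$. By the work of Calabi, Cheng, Yau and others, there is a unique complete hyperbolic affine sphere $f:M\to\R^n$ with centre $0$ and mean curvature $-1$ which is asymptotic to $\partial K$ \cite{Cal,CY,LSZ}. We call it the \emph{sphere of} $K$. Let $\omega$ be the function on $K$ which is homogeneous of degree one and equals $1$ on $f(M)$. It is concave and vanishes on $\partial K$.

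The affine metric $h$, its Levi-Civita connection $\nabla$ and the cubic form $C(X,Y,V)=h(C_XY,V)$ satisfy
\[ D_XD_Yf=df(\nabla_XY+C_XY)+h(X,Y)f. \]
By a \emph{Codazzi form} we mean a symmetric trace-free cubic form, real or complex, whose covariant derivative is totally symmetric. The form $C$ is a Codazzi form and obeys the Gauss equation
\begin{equation}\label{gauss}
R(X,Y)=-X\wedge Y-[C_X,C_Y],\qquad (X\wedge Y)V=h(Y,V)X-h(X,V)Y.
\end{equation}
Its trace is $\mathrm{Ric}=-(m-1)h+Q$, where $Q(X,Y)=\tr C_XC_Y$. For $m=3$ this trace is equivalent to \eqref{gauss}.

\begin{fact}\label{facts}
\begin{enumerate}
\item[(i)] $(M,h,C)$ is real analytic and simply connected. A complete simply connected Riemannian manifold with a real Codazzi form satisfying \eqref{gauss} is the sphere of a cone, which is unique up to linear isomorphism. The conormal image of the sphere of $K$ is the sphere of the dual cone $K^*$, and its cubic form is $-C$ \cite{LSZ,Lof}.
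\item[(ii)] $\mathrm{Ric}\le0$ \cite{Cal}.
\item[(iii)] If $h$ has constant curvature, then $K$ is isomorphic to the Lorentz cone $L_n$ or to the orthant $\R^n_+$ \cite{VLS}.
\item[(iv)] If cones converge in the Hausdorff topology, then their functions $\omega$ converge with all derivatives on compact subsets of the interior of the limit \cite{BH}.
\end{enumerate}
\end{fact}

\begin{definition}
Let $\cC(K)$ be the set of all real Codazzi forms on $(M,h)$ which satisfy \eqref{gauss}. The cones defined by its elements are \emph{associated} to $K$. We call $K$ \emph{rigid} if $\cC(K)=\{C,-C\}$, and \emph{self-associated} if all cones associated to $K$ are linearly isomorphic to $K$.
\end{definition}

Thus $K$ is self-associated if and only if the isometry group of $h$ acts transitively on $\cC(K)$. A rigid cone is self-associated if and only if it is self-dual, that is, linearly isomorphic to $K^*$.

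For $n=3$ we have $C=\re(U\,dz^3)$ with $U$ holomorphic, and $\cC(K)$ is the circle $\{\re(e^{i\tau}U\,dz^3)\}$ \cite{SW,LW}. So only $L_3$ is rigid. The main result of \cite{Hil} includes the following.

\begin{fact}\label{hil}
A cone in $\R^3$ other than $L_3$ is self-associated if and only if, in a suitable coordinate, $U=z^k$ on a disc $|z|<R\le\infty$, or $U=e^z$ on a strip $-\infty\le a<\re z<b\le\infty$. Its sphere then has a one-parameter group of isometries which rotates $U\,dz^3$.
\end{fact}

Problem 1 of \cite{Hil} asks for the self-associated cones when $n>3$. Problem 2 asks whether a continuous group of isometries can then fail to preserve $C$. Direct products such as $\R^n_+$ answer the latter at once, so the interest lies in irreducible cones. We know of no earlier classification for either problem.

Several of our building blocks have predecessors. Bryant \cite{Bry} studied special Lagrangian 3-folds whose cubic form has a pointwise symmetry or a real singular point, and showed that the latter are the ruled ones. Affine 3-spheres with a pointwise symmetry of order three, including the local warped products below, appear in \cite{KV,Vra,SV}. Our separable metrics have the classical ellipsoidal form, and are akin to the ans\"atze in \cite{Joy,ACG}. The map from cubic forms to curvature tensors was studied in \cite{AA}. What is new here is that for $n=4$ these structures are the only sources of non-rigidity, together with the global consequences and the generic rigidity theorem.

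\subsection{Outline}

In Section \ref{sec:lin} we derive from \eqref{gauss} a linear equation for the elements of $\cC(K)$, and we introduce ruled cones. Sections \ref{sec:double} and \ref{sec:simple} treat $n=4$ according to whether $Q$ has a multiple eigenvalue. The first case leads to warped or ruled cones. In the second, a Vandermonde determinant shows that a non-rigid sphere is ruled or satisfies a system which we integrate in Section \ref{sec:sep}. In Section \ref{sec:ex} we construct examples. In Section \ref{sec:gen} we prove generic rigidity.

The main results are Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} in Section \ref{sec:res}. Section \ref{sec:open} says what remains open.

All objects on $M$ are analytic. We therefore often pass to a small ball on which each of finitely many given functions vanishes either identically or nowhere. An identity between globally defined tensors that holds on this ball holds on $M$.

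\section{A linear constraint and ruled cones}\label{sec:lin}

In this section we collect two tools. The first is algebraic and valid in every dimension.

\begin{lemma}\label{lem:lin}
Every $C'\in\cC(K)$ satisfies
\begin{equation}\label{jac}
[[C_X,C_Y],C'_V]+[[C_Y,C_V],C'_X]+[[C_V,C_X],C'_Y]=0.
\end{equation}
Suppose that $[C_{e_i},C_{e_j}]=-\kappa_{ij}\,e_i\wedge e_j$ in an orthonormal basis. Then $\kappa_{ij}=\sum_p(C_{ijp}^2-C_{iip}C_{jjp})$, and \eqref{jac} implies for distinct $i,j,k$ that
\begin{equation}\label{diag}
(\kappa_{ij}-\kappa_{ik})C'_{ijk}=0,\qquad
(\kappa_{ij}-\kappa_{jk})C'_{kii}=(\kappa_{ij}-\kappa_{ik})C'_{kjj}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gauss} we have $[C_X,C_Y]=[C'_X,C'_Y]$, so \eqref{jac} is the Jacobi identity. Equations \eqref{diag} are its entries $(i,i)$ and $(i,j)$ for $(X,Y,V)=(e_i,e_j,e_k)$.
\end{proof}

For $m=3$ every orthonormal eigenbasis of $Q$ has the stated property. We then write $\kappa_1=\kappa_{23}$ and cyclically, so that $Q_{11}=\kappa_2+\kappa_3$.

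\medskip

Let now $m=3$ and let $e$ be a unit vector field with dual form $e^\flat$. Complete it to an orthonormal frame $e_1,e_2,e$, and put $\zeta=e_1^\flat+ie_2^\flat$. Rotations about $e$ decompose complex tensors by \emph{weight}. Here $\zeta,e^\flat,\bar\zeta$ have weights $1,0,-1$. A real trace-free cubic form with $C(e,e,\cdot)=0$ can be written uniquely as
\begin{equation}\label{Z}
C=\re Z,\qquad Z=\zeta^2(q\,e^\flat+c\,\zeta),
\end{equation}
with complex functions $q,c$.

\begin{lemma}\label{lem:ruled}
Let $C$ be a nowhere vanishing Codazzi form of the shape \eqref{Z} on a connected open set.
\begin{enumerate}
\item[(i)] There is a complex function $\rho$ with $\zeta(\nabla_Xe)=\rho\,\zeta(X)$. Consequently, $\nabla$ changes weights by at most one.
\item[(ii)] $Z$ is a Codazzi form.
\item[(iii)] The real Codazzi forms $C'$ with $C'(e,e,\cdot)=0$ and with the same $Q$ as $C$ are exactly the forms $\re(e^{i\tau}Z)$ with constant $\tau$.
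\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $S=\nabla C$ and $PX=\nabla_Xe$. By continuity it suffices to consider the cases $q\ne0$ and $q\equiv0$.

Let $q\neq0$. Then $C_e$ is invertible on $e^\perp$. Differentiating $C(e,e,\cdot)=0$ gives
\[ S(X,e,e,Y)=-2C(PX,e,Y). \]
Taking $Y=e$ shows $S(e,e,e,\cdot)=0$, and taking $X=e$ then gives $Pe=0$. Since $S$ is symmetric and trace-free, so is $C_eP$ on $e^\perp$. A quotient of two symmetric trace-free $2\times2$ matrices is complex linear.

Let $q\equiv0$. Then $S(X,e,Y,V)=-C(PX,Y,V)$. Symmetry of $S$ gives $Pe=0$, and shows that $\zeta(PX)\zeta(Y)$ is symmetric in $X,Y$. Again $\zeta\circ P=\rho\zeta$.

In both cases $\nabla e^\flat=\re(\rho\,\zeta\otimes\bar\zeta)$ and $\nabla\zeta=i\gamma\otimes\zeta-\rho\,\zeta\otimes e^\flat$ for a real 1-form $\gamma$. This proves the claim on weights.

(ii) The weights of $\nabla Z$ are at least $1$, and those of $\nabla\bar Z$ are at most $-1$. Each weight component of a totally symmetric tensor is totally symmetric.

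(iii) The tensor $\tr Z_XZ_Y$ has weight at least $4$, so it vanishes. Hence $Q$ is a Hermitian expression in $(q,c)$. Up to non-zero constants, $Q(e,e)$ is $|q|^2$, and $Q(e,X)$ is $\re(\bar qc\,\zeta(X))$ for $X\perp e$. The trace of $Q$ then determines $|c|^2$. So $C'$ has the same $Q$ exactly when $C'=\re(e^{i\tau}Z)$ for a function $\tau$. This is a Codazzi form if and only if $d\tau\otimes\im(e^{i\tau}Z)$ is symmetric. Where $d\tau\ne0$, this would make $\im(e^{i\tau}Z)$ a non-zero multiple of $d\tau^3$, which is not trace-free.
\end{proof}

The integral curves of $e$ satisfy $f''=f$, so they project to straight lines in $\R P^3$. This explains the following name.

\begin{definition}
A cone $K\subset\R^4$ is \emph{ruled} if $C\not\equiv0$, some open subset of $M$ carries a unit field $e$ with $C(e,e,\cdot)=0$, and the form $\im Z$ from \eqref{Z} extends analytically to $M$.
\end{definition}

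The extension is automatic if $e$ is defined on all of $M$. It is also automatic if $\re(e^{i\tau}Z)$ extends for a single $e^{i\tau}\ne\pm1$. For a ruled cone, $\cC(K)$ contains the circle
\begin{equation}\label{circle}
\{\re(e^{i\tau}Z)\mid\tau\in\R\}.
\end{equation}

\section{Multiple eigenvalues and warped cones}\label{sec:double}

In this section we treat the cones in $\R^4$ for which $Q$ has a multiple eigenvalue everywhere.

Let $K_0\subset\R^3$ be a cone with sphere $(M_0,h_0,C_0)$ and function $\omega_0$. Write $C_0=\re(U\,dz^3)$. For $\alpha,\beta\in[0,\infty]$, not both $0$ and not both $\infty$, define the \emph{warped cone}
\[ K_{\alpha,\beta}(K_0)=\{(x,t)\in K_0\times\R\mid-\alpha\,\omega_0(x)\le t\le\beta\,\omega_0(x)\}. \]
An infinite parameter means that the inequality is omitted. Thus $K_{0,\infty}(K_0)=K_0\times\R_+$. By Fact \ref{facts}(i), the function $\omega$ of $K_0^*$ is $y\mapsto\inf\{\langle x,y\rangle\mid\omega_0(x)=1\}$. Hence
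\begin{equation}\label{dual}
K_{\alpha,\beta}(K_0)^*=K_{1/\beta,1/\alpha}(K_0^*).
\end{equation}

For a unit field $e$ let $E$ be the trace-free cubic form of weight zero given by
\[ E(X,Y,V)=e^\flat(X)h(Y,V)+e^\flat(Y)h(V,X)+e^\flat(V)h(X,Y)-5e^\flat(X)e^\flat(Y)e^\flat(V). \]

\begin{lemma}\label{lem:warp}
There are functions $\varphi(r)>0$ and $a(r)$, depending only on $\alpha,\beta$, such that the sphere of $K_{\alpha,\beta}(K_0)$ is $\R\times M_0$ with
\begin{equation}\label{warp}
h=dr^2+\varphi^2h_0,\qquad C=aE+\varphi^2C_0,\qquad e=\partial_r.
\end{equation}
\end{lemma}

\begin{proof}
Let first $K_0=L_3$. By uniqueness the sphere is invariant under $SO_0(2,1)$. So it has the form $f=(g_1(r)y,g_2(r))$, where $y$ is the hyperboloid and $r$ is arc length orthogonal to the orbits. Invariance gives \eqref{warp} with $C_0=0$.

Now replace $y$ by the sphere of any $K_0$. The volume $\det(f,df)$ and the decomposition of the second derivatives of $f$ are given by the same expressions in $g_1,g_2$. The only change is the additional term $df((C_0)_XY)$ for $X,Y$ tangent to $M_0$. So $f$ is a complete affine sphere with data \eqref{warp}, and it spans $K_{\alpha,\beta}(K_0)$.
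\end{proof}

In particular, $\cC(K_{\alpha,\beta}(K_0))$ contains
\begin{equation}\label{two}
\{\pm aE+\varphi^2\re(e^{i\tau}U\,dz^3)\mid\tau\in\R\}.
\end{equation}

\begin{lemma}\label{lem:double}
Let $K\subset\R^4$ be non-rigid and not the orthant, and let $Q$ have a multiple eigenvalue everywhere. Then either $K$ is ruled, $Q$ is everywhere degenerate and $\cC(K)$ is \eqref{circle}, or $K$ is a warped cone with $K_0\not\cong L_3$ and $a\not\equiv0$, and $\cC(K)$ is \eqref{two}.
\end{lemma}

\begin{proof}
By Schur's lemma and Fact \ref{facts}(iii), there is a ball on which $\kappa_1=\kappa_2\ne\kappa_3$. Put $e=e_3$. By \eqref{diag}, each $C'\in\cC(K)$ has $C'_{123}=C'_{133}=C'_{233}=0$ and $C'_{311}=C'_{322}$. That is,
\[ C'=a'E+\re(c'\zeta^3). \]
Write $a,c$ for the coefficients of $C$. Since $Q(e,e)=6a'^2$, we get $a'=\pm a$, and then $|c'|=|c|$. If $a\equiv0$, Lemma \ref{lem:ruled} gives the first alternative. So assume $a\ne0$ on the ball.

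\emph{Local structure.} Take $C'\ne\pm C$, with the sign chosen so that $a'=a$. Then $C-C'$ is a non-zero Codazzi form of the shape \eqref{Z}, so Lemma \ref{lem:ruled}(i) holds for $e$. The weights of $\nabla(aE)$ therefore lie in $[-1,1]$, while those of $\nabla(c\zeta^3)$ are at least $2$. Hence $aE$ and $c\zeta^3$ are separately Codazzi forms. By Lemma \ref{lem:ruled}(iii), every element of $\cC(K)$ equals $\pm aE+\re(e^{i\tau}c\zeta^3)$ with constant $\tau$.

For $X,Y\perp e$, the Codazzi equation for $aE$ reduces to
\[ X(a)=0,\qquad -4a\,h(\nabla_Xe,Y)=e(a)\,h(X,Y). \]
So locally $h=dr^2+\varphi(r)^2h_0$ and $a=a_0\varphi^{-4}$, with a constant $a_0\ne0$. The Codazzi equation for $\re(c\zeta^3)$ says that it equals $\varphi^2C_0$ for a Codazzi form $C_0$ of $h_0$. We have $\kappa_1=\kappa_2=3a^2$ and $\kappa_3=2|c|^2-a^2$. The Gauss equation thus reads
\begin{equation}\label{profile}
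\varphi''=\varphi(1-3a^2),\qquad \varphi'^2=\varphi^2+a_0^2\varphi^{-6}+k,\qquad \mathrm{curv}(h_0)=k+2\varphi^2|c|^2,
\end{equation}
where $k$ is a constant of integration.

\emph{Global structure.} Along a complete geodesic tangent to $e$, the identity $\mathrm{Ric}(e,e)=6a^2-2$ persists by analyticity. So $3a^2\le1$ by Fact \ref{facts}(ii). Hence $\varphi$ is defined on $\R$ and bounded away from zero. If $k\ge0$, then $|\varphi'|\ge\varphi$ would force $\varphi\to0$ at one end. So we may rescale to $k=-1$. Then \eqref{profile} is the Gauss equation of a hyperbolic affine 2-sphere for $(h_0,C_0)$.

The pair $(r,e)$ solves the analytic system
\[ dr=e^\flat,\qquad \nabla_Xe=(\varphi'/\varphi)(r)\,\big(X-e^\flat(X)e\big). \]
Its right-hand side is bounded, so it can be integrated along every geodesic. A solution given near a point extends radially to any normal ball about that point, and remains a solution by analyticity. As $M$ is simply connected, $(r,e)$ extends to $M$ (this is the continuation argument of \cite{Nom}). Therefore $M=\R\times M_0$ has the form \eqref{warp}, where $M_0=r^{-1}(0)$ is complete and is the sphere of a cone $K_0$. Since $c\not\equiv0$, we have $K_0\not\cong L_3$.

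\emph{The cone.} Replace $M_0$ by the hyperboloid and keep $\varphi,a$. By the equations above, this is again the sphere of a cone $\tilde K$. The universal cover of $SO_0(2,1)$ acts linearly on $\tilde K$, and a rotation acts on $\R^4$ with weights $1,-1,0,0$. So the representation is $\R^{2,1}\oplus\R$.

The convex hull of the orbit of a spacelike vector contains a line. Hence $\tilde K\subset L_3\times\R$ up to sign. The convex hull of $\{\omega_0=s\}$ is $\{\omega_0\ge s\}$. So $\tilde K$ is described by a convex sector in the $(\omega_0,t)$-plane which is stable under increasing $\omega_0$. This means $\tilde K=K_{\alpha,\beta}(L_3)$. Lemma \ref{lem:warp} now gives $K\cong K_{\alpha,\beta}(K_0)$.
\end{proof}

\section{Simple eigenvalues}\label{sec:simple}

In this section $n=4$, and we work on a ball where $Q$ has an orthonormal eigenframe $e_1,e_2,e_3$ with distinct eigenvalues. \emph{Every formula below also holds after a cyclic permutation of the indices.}

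Put $\delta_1=\kappa_2-\kappa_3\neq0$, so that $\delta_1+\delta_2+\delta_3=0$. By \eqref{diag}, each element of $\cC(K)$ is given by a vector $v=(v_1,v_2,v_3)$ through
\begin{equation}\label{v}
C_{123}=0,\qquad C_{122}=\delta_2v_1,\qquad C_{133}=-\delta_3v_1,\qquad C_{111}=(\delta_3-\delta_2)v_1.
\end{equation}
Lemma \ref{lem:lin} then gives
\[ \kappa_1=\delta_2\delta_3v_1^2+\delta_3(2\delta_3-\delta_1)v_2^2+\delta_2(2\delta_2-\delta_1)v_3^2. \]
The linear map $(v_i^2)\mapsto(\kappa_i)$ annihilates $(\delta_1^3,\delta_2^3,\delta_3^3)$. Its rank is two. Indeed, $\sum\kappa_i=|C|^2/2$ has positive coefficients, whereas those of $\kappa_1-\kappa_2$ are not all zero and have sum zero. So if $v,v'$ represent two elements of $\cC(K)$, then $A=v'+v$ and $B=v'-v$ satisfy
\begin{equation}\label{AB}
A_iB_i=\lambda\delta_i^3\qquad(i=1,2,3)
\end{equation}
for a function $\lambda$.

Next we write out the Codazzi equation. Define the 1-forms
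\[ \gamma_1=h(\nabla e_2,e_3),\qquad \theta_1=\delta_1\gamma_1,\qquad \eta=\delta_2\,d\delta_1-\delta_1\,d\delta_2. \]
The form $\eta$ is cyclically invariant. Put $\theta_{il}=\theta_i(e_l)$, $\eta_l=\eta(e_l)$ and $\psi_1=\theta_{23}-\theta_{32}$. For any form of the shape \eqref{v}, the 1-forms $S_{ijk}=(\nabla C)(e_i,e_j,e_k)$ are
\begin{equation}\label{S}
\begin{aligned}
S_{123}&=-\theta_1v_1-\theta_2v_2-\theta_3v_3,\\
S_{122}&=d(\delta_2v_1)+(\delta_3-3\delta_1)\gamma_3v_2-\theta_2v_3,\\
S_{133}&=-d(\delta_3v_1)-\theta_3v_2+(\delta_2-3\delta_1)\gamma_2v_3,\\
S_{111}&=-S_{122}-S_{133}.
\end{aligned}
\end{equation}
For a Codazzi form, the equations $S_{122}(e_3)=S_{123}(e_2)$ and $S_{211}(e_3)=S_{123}(e_1)$ become
\begin{equation}\label{D}
e_3(\delta_2v_1)=-\theta_{12}v_1-Tv_2+\psi_1v_3,\qquad
e_3(\delta_1v_2)=T'v_1+\theta_{21}v_2+\psi_2v_3,
\end{equation}
where $T=\theta_{22}+(1-3\delta_1/\delta_3)\theta_{33}$ and $T'=\theta_{11}+(1-3\delta_2/\delta_3)\theta_{33}$. Since $\nabla C$ is symmetric and trace-free, we also have
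\[ (\delta_3S_{122}+\delta_2S_{133})(e_2)+(\delta_1S_{233}+\delta_3S_{211})(e_1)+2\delta_3S_{123}(e_3)=0. \]
The derivatives of $v$ cancel here. This equation and its cyclic shifts say that
\begin{equation}\label{Nv}
Nv=0,
\end{equation}
where the matrix $N$ depends only on the metric and has third row
\begin{gather*}
N_{31}=\eta_2-2\delta_2\theta_{31}+2\delta_3\psi_2,\qquad
N_{32}=\eta_1-2\delta_1\theta_{32}-2\delta_3\psi_1,\\
N_{33}=2(\delta_1-\delta_2)(\theta_{11}-\theta_{22})-2\delta_3\theta_{33}.
\end{gather*}
Expanding with $\delta_3=-\delta_1-\delta_2$ gives
\begin{equation}\label{Nid}
\begin{gathered}
N_{32}-N_{23}=4\delta_1\psi_1,\qquad N_{12}+N_{21}=2\eta_3+4\delta_1\theta_{12}+4\delta_2\theta_{21},\\
\delta_1^3N_{11}+\delta_2^3N_{22}-\delta_3^3N_{33}=4\delta_1\delta_2(\delta_2^2T+\delta_1^2T').
\end{gathered}
\end{equation}
The map $(\theta_{ii})\mapsto(N_{ii})$ has determinant $64\delta_1\delta_2\delta_3\ne0$. Hence $N=0$ is equivalent to
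\begin{equation}\label{N0}
\theta_{ii}=0,\qquad\theta_{ij}=\theta_{ji},\qquad\eta_1=2\delta_1\theta_{23}.
\end{equation}

\begin{lemma}\label{lem:simple}
If $K$ is not rigid, then either $N\equiv0$, or $K$ is ruled and $\cC(K)$ is the circle \eqref{circle}.
\end{lemma}

\begin{proof}
Let $v$ represent $C$, and let $v'\ne\pm v$ represent another element of $\cC(K)$. Then $A$ and $B$ represent non-zero Codazzi forms, so $NA=NB=0$.

\emph{Case $\lambda\equiv0$.} After relabelling and possibly replacing $v$ by $-v$, we have $A=(A_1,A_2,0)$ and $B=(0,0,B_3)$. Equations \eqref{D} for $B$ give $\psi_1=\psi_2=0$. By \eqref{S}, the form $B$ has
\[ S_{122}=-\theta_2B_3,\quad S_{211}=-\theta_1B_3,\quad S_{111}=3\delta_1\gamma_2B_3,\quad S_{222}=3\delta_2\gamma_1B_3. \]
From $S_{122}(e_1)=S_{211}(e_2)$ we get $\psi_3=0$, so $N$ is symmetric. From $S_{211}(e_1)=S_{111}(e_2)$ and $S_{122}(e_2)=S_{222}(e_1)$ we get
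\[ -\gamma_1(e_1)=3\gamma_2(e_2),\qquad -\gamma_2(e_2)=3\gamma_1(e_1). \]
Thus $\theta_{11}=\theta_{22}=0$. By $NB=0$ the third column of $N$ vanishes. In particular $\theta_{33}=0$, so the diagonal of $N$ vanishes. Only $N_{12}=N_{21}$ remains, and it is zero because $NA=0$.

\emph{Case $\lambda\ne0$.} Put $s_{ij}=A_iB_j+A_jB_i$, so that $s_{ii}=2\lambda\delta_i^3$ and $Ns=0$. By \eqref{AB},
\[ e_3\log|\delta_2^2A_1B_1|-e_3\log|\delta_1^2A_2B_2|=e_3\log|\delta_1/\delta_2|=\eta_3/(\delta_1\delta_2). \]
Evaluating the left-hand side with \eqref{D} gives
\[ \eta_3+2\delta_1\theta_{12}+2\delta_2\theta_{21}+\frac{Ts_{12}-\psi_1s_{13}}{\lambda\delta_1^2}+\frac{T's_{12}+\psi_2s_{23}}{\lambda\delta_2^2}=0. \]
Multiply by $2s_{11}s_{22}$ and insert \eqref{Nid}. The result is
\begin{multline*}
s_{11}s_{22}(N_{12}+N_{21})+s_{12}(s_{11}N_{11}+s_{22}N_{22}-s_{33}N_{33})\\
+s_{22}s_{13}(N_{23}-N_{32})+s_{11}s_{23}(N_{13}-N_{31})=0.
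\end{multline*}
The terms from the first two rows of $N$ add up to $s_{11}(Ns)_{12}+s_{22}(Ns)_{21}=0$. So the third row of $N$ annihilates
\[ b=(s_{11}s_{23},\ s_{22}s_{31},\ s_{33}s_{12}). \]
By cyclic symmetry, $Nb=0$. With $t_i=B_i/A_i$ we have $b_1=2A_1A_2A_3\cdot A_1t_1(t_2+t_3)$, and therefore
\[ \det(A,B,b)=\pm2(A_1A_2A_3)^2(t_1-t_2)(t_2-t_3)(t_3-t_1). \]

Suppose $N\ne0$. Then two of the $t_i$ coincide, say $t_1=t_2$. Not all three coincide. Otherwise $v'$ would be a multiple of $v$ of the same norm, and $\lambda$ would vanish. So $\ker N$ is the plane spanned by $(A_1,A_2,0)$ and $(0,0,1)$, and \eqref{AB} gives $\delta_1^3A_2^2=\delta_2^3A_1^2$.

Let $X=\delta_1A_2e_1-\delta_2A_1e_2$. For the form \eqref{v} with $v=(A_1,A_2,v_3)$ one finds
\[ C_XX=(\delta_2^3A_1^2-\delta_1^3A_2^2)(A_1e_1+A_2e_2-v_3e_3)=0. \]
By \eqref{Nv} and linearity, every $C'\in\cC(K)$ therefore satisfies $C'(e,e,\cdot)=0$ with $e=X/|X|$. Lemma \ref{lem:ruled}(iii) completes the proof.
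\end{proof}

It remains to integrate \eqref{N0}, which we do next.

\section{Separable cones}\label{sec:sep}

In this section we find all non-rigid cones with $N\equiv0$.

Let $w_i=w_i(x_i)$ be functions of one variable with $w_1<w_2<w_3$. Put $w_{ij}=w_i-w_j$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$. For $\{i,j,k\}=\{1,2,3\}$ consider
\begin{equation}\label{sep}
h=\sum_iH_i^2\,dx_i^2,\quad H_i^2=\epsilon_iw_{ij}w_{ik},\qquad C_{123}=0,\quad C_{ijj}=\frac{c_i}{w_{ij}H_i}.
\end{equation}
The components refer to the frame $e_i=H_i^{-1}\partial_i$, and $C_{iii}$ is fixed by the trace condition.

\begin{lemma}\label{lem:sepform}
If $N\equiv0$, then locally $h$ and all elements of $\cC(K)$ have the form \eqref{sep}, with functions $c_i$.
\end{lemma}

\begin{proof}
Since $\theta_{ii}=0$, the bracket $[e_i,e_j]$ lies in the span of $e_i,e_j$. So $e_i=H_i^{-1}\partial_i$ in suitable coordinates. Then $\gamma_2(e_3)=-e_1\log H_3$ and $\gamma_1(e_3)=e_2\log H_3$, and \eqref{N0} gives
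\[ \partial_1\log|\delta_1/\delta_2|=-\partial_1\log H_3^2,\qquad \partial_2\log|\delta_1/\delta_2|=\partial_2\log H_3^2. \]
It follows that $\partial_1\partial_2\log|\delta_1/\delta_2|=0$, and cyclically. Thus the form $\sum_i\partial_i\log|\delta_i|\,dx_i$ is closed. So there is $\mu>0$ such that $\mu\delta_i$ is independent of $x_i$ for each $i$.

These three functions have sum zero, so $\mu\delta_1=w_2(x_2)-w_3(x_3)$ and cyclically. The displayed equations now show that $H_3^2/|w_{31}w_{32}|$ depends only on $x_3$, and cyclically. Reparametrize the coordinates and order the $w_i$. The shape of the cubic forms follows from \eqref{v}.
\end{proof}

\begin{lemma}\label{lem:sepeq}
The data \eqref{sep} satisfy the Codazzi and Gauss equations if and only if the $c_i$ are constant and there is a monic quartic polynomial $p$ with
\begin{equation}\label{ode}
\dot w_i^2=4\big(\epsilon_ip(w_i)+c_i^2\big),\qquad \ddot w_i=2\epsilon_ip'(w_i).
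\end{equation}
At each point the eigenvalues of $Q$ are then all distinct or all equal.
\end{lemma}

\begin{proof}
Formulas \eqref{S} apply with $\delta_1=w_{23}$ and cyclically. Here $\theta_{ii}=0$ and $\theta_{23}=\theta_{32}=e_1(w_1)/2$. If only one $c_i$ is non-zero, the Codazzi equation reduces to
\[ \partial_j(C_{ijj}H_i^3)=0,\qquad\partial_k(C_{ijj}H_i)=0,\qquad\partial_i(C_{ijj}H_j^3H_k)=0. \]
These equations hold for constant $c_i$. Let $C^{(i)}$ be the resulting Codazzi form with $c_i=1$.

In general $C=\sum c_iC^{(i)}$ is a Codazzi form if and only if $\sum dc_i\otimes C^{(i)}$ is symmetric. The components $ijjk$ of this condition give $e_k(c_i)=0$ for $k\ne i$. The components $iijj$ give $e_i(c_i)/H_i=-e_j(c_j)/H_j$ for all three pairs. Hence $dc_i=0$.

The off-diagonal entries of $\mathrm{Ric}$ and of $Q$ vanish, both by the identity $\sum_{\rm cyc}1/(w_{12}w_{13})=0$. For prescribed values $F(w_i)$ and derivatives $F'(w_i)$, let
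\[ \mathcal D_{12}=\Big(\frac{F(w)}{(w-w_2)^2(w-w_3)}\Big)'_{w=w_1}+\Big(\frac{F(w)}{(w-w_1)^2(w-w_3)}\Big)'_{w=w_2}+\frac{F(w_3)}{w_{31}^2w_{32}^2}. \]
This is the divided difference at $w_1,w_1,w_2,w_2,w_3$. The sectional curvature of the plane $e_1\wedge e_2$ is
\[ -\frac1{H_1H_2}\Big(\partial_1\frac{\partial_1H_2}{H_1}+\partial_2\frac{\partial_2H_1}{H_2}\Big)-\frac{\partial_3H_1\,\partial_3H_2}{H_1H_2H_3^2}. \]
It equals $-\mathcal D_{12}$ for the data $(F,F')(w_i)=\epsilon_i(\dot w_i^2/4,\ddot w_i/2)$. By Lemma \ref{lem:lin}, $\kappa_{12}$ equals $-\mathcal D_{12}$ for the data $(\epsilon_ic_i^2,0)$. So the Gauss equation says that all three $\mathcal D_{ij}$ equal $1$ for the data $\epsilon_i(\dot w_i^2/4-c_i^2,\ \ddot w_i/2)$.

Let $p=p_5w^5+p_4w^4+\dots$ be the Hermite interpolant of these data at a given point. Then
\[ \mathcal D_{12}=p_4+p_5(2w_1+2w_2+w_3). \]
So the Gauss equation means $p_5=0$ and $p_4=1$. The polynomial $\partial p/\partial x_1$ then has degree at most three and double zeros at $w_2,w_3$, so it vanishes. The same holds for $x_2,x_3$, so $p$ is constant.

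The last formula, applied to the data $(\epsilon_ic_i^2,0)$, shows that $(\kappa_2-\kappa_3,\kappa_3-\kappa_1,\kappa_1-\kappa_2)$ is proportional to $(w_{23},w_{31},w_{12})$. This proves the final claim.
\end{proof}

The metric determines $p'(w_i)$ at three distinct points, and hence determines $p$ up to a constant. The other solutions of the form \eqref{sep} for the same metric are therefore
\begin{equation}\label{family}
\Big\{\sum_ic_i'\,C^{(i)}\ \Big|\ c_i'^2=c_i^2+\epsilon_i\lambda,\quad-\min(c_1^2,c_3^2)\le\lambda\le c_2^2\Big\},
\end{equation}
where $\lambda$ is now a constant.

\begin{definition}\label{def:sep}
Let $p$ be a monic quartic with four distinct real roots and critical points $y_1<y_2<y_3$. Choose constants with
\[ c_2^2=p(y_2),\qquad 0<c_i^2\le-p(y_i)\quad(i=1,3). \]
Let $w_2\equiv y_2$, and let $w_1\le y_1$ and $w_3\ge y_3$ be maximal solutions of \eqref{ode}. Equip the product of the three intervals of definition with the metric \eqref{sep}. The cones defined by the cubic forms \eqref{family} are called \emph{separable}.
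\end{definition}

This metric is complete. All $H_i$ are bounded below by a positive constant. At a finite end of the $x_3$-interval we have $w_3\to\infty$, $H_3\ge w_3-y_2$ and $\dot w_3=O(w_3^2)$, so $\int H_3\,dx_3$ diverges. The same holds for $x_1$.

\begin{lemma}\label{lem:sepcone}
A non-rigid cone with $N\equiv0$ on some ball is separable. If $K$ is separable and not the orthant, then $\cC(K)$ is \eqref{family}, $K$ is not self-associated, and every continuous group of isometries preserves $C$.
\end{lemma}

\begin{proof}
If the interval in \eqref{family} is a point, then at most one $c_i$ is non-zero and $K$ is rigid. So we may normalize $p$ such that all $c_i\ne0$.

Extend the $w_i$ to maximal solutions. Let $\mathcal O$ be the component of $\{w_1<w_2<w_3\}$ which contains our ball. A local isometry into the complete analytic manifold $M$ can be continued along every path in $\mathcal O$ \cite[Ch.~VI, \S6]{KN}. By Fact \ref{facts}(ii), the form \eqref{sep} therefore satisfies $|C|^2\le6$ on $\mathcal O$. In particular
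\[ \frac{c_1^2}{|w_{12}^3w_{13}|}\le6,\qquad\frac{c_3^2}{|w_{32}^3w_{31}|}\le6. \]
So $\mathcal O$ is the whole product of intervals, and the closures $J_1<J_2<J_3$ of the ranges of the $w_i$ are disjoint.

At a finite endpoint of $J_i$ we have $p=-\epsilon_ic_i^2$. Thus $p$ is negative at $\max J_1$, positive at both ends of $J_2$, and negative at $\min J_3$. So $p$ has four distinct real roots, and $J_2$ lies between the middle two. On $J_2$ we have $p\le c_2^2$, with equality at the ends. Since $p$ is unimodal there, $J_2$ is a point, and \eqref{ode} gives $w_2\equiv y_2$. On $J_3$ we have $p\ge-c_3^2$, with equality at the left end. Together with \eqref{ode}, this forces $\min J_3\ge y_3$. Similarly $\max J_1\le y_1$.

We are thus in the situation of Definition \ref{def:sep}. Two complete simply connected analytic manifolds which are locally isometric are isometric \cite[Ch.~VI, \S6]{KN}. So $K$ is separable.

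Now let $K$ be separable and not the orthant. By Lemma \ref{lem:sepeq} and Fact \ref{facts}(iii), $Q$ has simple eigenvalues on a dense open set. Hence \eqref{v} and Lemma \ref{lem:sepeq} show that $\cC(K)$ is \eqref{family}.

Isometries permute the lines $\R e_i$. For $\lambda=c_2^2$, the components $C_{2jj}$ all vanish. For interior $\lambda$, no $C_{ijj}$ with $i\neq j$ vanishes. So these two forms are not related by an isometry, and $K$ is not self-associated.

Finally, a one-parameter group of isometries preserves each $e_i$, so it multiplies each $C^{(i)}$ by a positive constant. It also preserves the finite number $\sup|C^{(i)}|$. Hence it fixes each $C^{(i)}$.
\end{proof}

\section{Two constructions}\label{sec:ex}

In this section we produce ruled cones which are not warped, and non-rigid cones in all dimensions.

We use the following standard criterion \cite{LSZ}. Let $\nu$ be the conormal of an immersion $f$, defined by $\nu(f)=1$ and $\nu(df)=0$. Suppose $h=-d\nu\cdot df$ is positive definite. Then $f$ is an affine sphere with centre $0$ and mean curvature $-1$ if and only if $|\det(f,df)|$ is the volume density of $h$. Along any curve one then has $2C=\ddot\nu\cdot\dot f-\dot\nu\cdot\ddot f$.

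\subsection{Ruled cones from quadratic differentials}

Let $\mathfrak q\not\equiv0$ be a holomorphic quadratic differential on a simply connected domain $D\subset\mathbb C$. For a conformal metric $g$ put $L=g^{-1}\re\mathfrak q$, with eigenvalues $\pm\ell$. There is a unique complete $g$ of curvature $\ell^2-1$, and it satisfies $\ell^2\le1$ \cite{WA,Li}.

The pair $(g,L)$ satisfies the Gauss and Codazzi equations of a maximal surface in anti-de Sitter space. So there are maps $x,\tilde x:D\to\R^{2,2}$, the surface and its normal, with
\[ \langle x,x\rangle=\langle\tilde x,\tilde x\rangle=-1,\quad\langle x,\tilde x\rangle=0,\quad\langle dx,dx\rangle=g,\quad d\tilde x=dx\circ L. \]
The next construction is analogous to the conormal bundle construction of Harvey and Lawson \cite{HL}.

\begin{lemma}\label{lem:ads}
The map $f=x\cosh r+\tilde x\sinh r$ on $\R\times D$ is the sphere of a ruled cone $K(\mathfrak q)\subset\R^4$, with
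\[ h=dr^2+(\cosh^2r-\ell^2\sinh^2r)\,g. \]
This cone is not warped unless it is the orthant. Suppose that $\mathfrak q=z^k\,dz^2$ on a disc $|z|<R\le\infty$, or that $\mathfrak q=e^z\,dz^2$ on a strip $-\infty\le a<\re z<b\le\infty$. Then there is a Killing field $\xi$ with $\mathcal L_\xi Z=iZ$.
\end{lemma}

\begin{proof}
The conormal is $\nu=-\langle x\cosh r-\tilde x\sinh r,\cdot\,\rangle$. Since $L^2=\ell^2I$, this gives the stated $h$. The metric is complete because $h\ge dr^2+g$. Moreover,
\[ |\det(f,df)|=\det(\cosh r+L\sinh r)\,dr\,d\mathrm{vol}_g=d\mathrm{vol}_h. \]
So $f$ is the sphere of a cone. As $f_{rr}=f$, the global field $e=\partial_r$ satisfies $C(e,e,\cdot)=0$. From the mixed derivatives of $f$ we obtain
\[ C_e=\frac{L}{\cosh^2r-\ell^2\sinh^2r}\quad\text{on }e^\perp. \]
Hence the cone is ruled, and the weight two part of $Z$ is a positive multiple of $\mathfrak q\,e^\flat$.

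Where $L\ne0$, the equation $C_X=0$ forces $X=0$. So $Q$ is non-degenerate there. Suppose the cone is warped and not the orthant. Then $Q$ has a multiple eigenvalue everywhere, and the second alternative of Lemma \ref{lem:double} must hold. But \eqref{two} with $a\not\equiv0$ contains no circle centred at $0$, a contradiction.

In the two listed cases, rotations or vertical translations multiply $\mathfrak q$ by $e^{i\tau}$. By uniqueness they preserve $g$ and $\ell^2$, so they lift to isometries of $h$ which fix $r$. By Lemma \ref{lem:ruled}(iii), these isometries multiply $Z$ by $e^{i\tau}$.
\end{proof}

\subsection{Irreducible cones in every dimension}

For a cone $K_0\subset\R^3$ and $n\ge4$ put
\[ K^n(K_0)=\{(x,t)\in K_0\times\R^{n-3}\mid|t|\le\omega_0(x)\}. \]

\begin{lemma}\label{lem:high}
Let $K_0\not\cong L_3$. The cone $K^n(K_0)$ is irreducible. Its associates are the cones $K^n(K_0')$ with $K_0'$ associated to $K_0$. It is self-associated if and only if $K_0$ is. In that case its sphere has a one-parameter group of isometries which does not preserve $C$.
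\end{lemma}

\begin{proof}
Let $y$ be the sphere of $K_0$ and $y^*$ its conormal. Put $t_0=\sqrt{1+|t|^2}$. The map $f=(t_0y,t)$ has conormal $(t_0y^*,-t)$. The criterion above shows that it is the sphere of $K^n(K_0)$, with
\[ h=(|dt|^2-dt_0^2)+t_0^2h_0,\qquad C=t_0^2\re(U\,dz^3). \]
The first summand of $h$ is the metric of hyperbolic $(n-3)$-space.

Where $U\ne0$, the kernel of $Q$ consists of the $t$-directions. Let $C'$ be any compatible form. Since $|C'_X|^2=Q(X,X)$, it vanishes on these directions. It also has the same norm as $C$. So $C'=t_0^2\re(e^{i\tau}U\,dz^3)$, and $\tau$ is constant as in Lemma \ref{lem:ruled}(iii). This gives the associates.

Isometries of $h_0$ lift to isometries of $h$. Conversely, an isometry of $h$ preserves $\ker Q$, and hence the foliation $\{t=\mathrm{const}\}$. It therefore preserves the only totally geodesic leaf, which is $\{t=0\}=M_0$. Together with Fact \ref{hil}, this proves the last two claims.

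Finally, $\omega_0$ is strictly concave transversally to rays. So the boundary piece $|t|=\omega_0(x)>0$ is open in the boundary and consists of extreme rays. In a reducible cone the extreme rays lie in two proper subspaces, which excludes such a piece.
\end{proof}

\section{Generic rigidity}\label{sec:gen}

In this section we show that for $n\ge4$ almost every cone, in the topological sense, is rigid.

We define a set $\mathcal G$ of trace-free cubic forms on $\R^m$. For $m\ge4$, it consists of those $C$ for which the only trace-free solutions $C'$ of \eqref{jac} are the multiples of $C$. For $m=3$, it consists of those $C$ for which $Q$ has simple eigenvalues and the complex curve $\{C=0\}$ is non-singular. In both cases $\mathcal G$ is Zariski open, and invariant under $O(m)$ and scaling.

\begin{lemma}\label{lem:G}
The set $\mathcal G$ is not empty.
\end{lemma}

\begin{proof}
Let $m=3$. It suffices to meet the two conditions separately. The form with $C_{311}=1$, $C_{322}=2$, $C_{333}=-3$ has $Q=\mathrm{diag}(2,8,14)$. The form $E+\re(c\zeta^3)$ is a Hesse cubic in $\zeta,\bar\zeta,e^\flat$, and is non-singular for generic $c$.

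Let $m\ge4$, and use the indices $0,\dots,m-1$. Choose distinct $a_1,\dots,a_{m-1}>0$ and put $a_0=-\sum_{j\ge1}a_j$. Let $C$ have the non-zero components $C_{0jj}=a_j$ for $j\ge0$, and $C_{123}=\varepsilon$. Write $\mathcal R_{xyvu}$ for the entry $(v,u)$ of $[C_x,C_y]$. The entry $(x,y,z;v,w)$ of \eqref{jac} is
\[ \sum_{{\rm cyc}(x,y,z)}\ \sum_u\big(\mathcal R_{xyvu}C'_{zuw}+\mathcal R_{xywu}C'_{zuv}\big)=0. \]

For $\varepsilon=0$, Lemma \ref{lem:lin} applies with $\kappa_{ij}=-a_ia_j$ and $\kappa_{0j}=a_j(a_j-a_0)$, where $i,j\ge1$. By \eqref{diag}, a solution $C'$ has no components with three distinct indices. Its components $C'_{0jj}$ are proportional to $a_j$. With $\beta_k=C'_{k00}$ it satisfies
\[ C'_{kii}=\beta_k\frac{a_i}{a_i-a_k}\qquad(i,k\ge1,\ i\ne k). \]
The terms of $\mathcal R$ of order $\varepsilon$ are $\mathcal R_{0ijl}=\varepsilon(a_j-a_l)$ for $\{i,j,l\}=\{1,2,3\}$, and those obtained from them by the symmetries of a curvature tensor.

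Suppose $C\notin\mathcal G$ for all $\varepsilon$. Then there is a solution $C'+\varepsilon C''+\dots$, polynomial in $\varepsilon$, with some $\beta_k\ne0$. We examine the equations of order $\varepsilon$.

For $k\ge4$, the entry $(0,1,k;2,3)$ reads $(a_2-a_3)(C'_{k33}-C'_{k22})=0$. Hence $\beta_k=0$.

For $k=1$, put $b_i=a_i/(a_i-a_1)$ for $i\ge2$. Put $b_1=-1-\sum_{i\ge2}b_i$, so that $C'_{111}=\beta_1b_1$. The entries $(0,2,3;2,2)$ and $(1,2,0;1,3)$ read
\begin{gather*}
a_2(a_2+a_3-a_0)\,C''_{023}=a_2\beta_1,\\
a_1(a_1+a_2-a_0)\,C''_{023}+\beta_1\big(a_2-a_1+a_3+(a_1-a_3)b_1+(a_3-a_2)b_2\big)=0.
\end{gather*}
Eliminating $C''_{023}$ leaves $\beta_1$ times a rational function of the $a_j$. This function has a pole at $a_2=a_1$ with residue $2a_1(a_3-a_1)$, so it is non-zero for generic $a_j$. Thus $\beta_1=0$. By symmetry $\beta_2=\beta_3=0$, a contradiction.
\end{proof}

Let $\mathcal U$ be the set of cones whose cubic form belongs to $\mathcal G$ at some point. It is invariant under linear maps, and it is open by Fact \ref{facts}(iv).

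\begin{lemma}\label{lem:U}
The set $\mathcal U$ is dense.
\end{lemma}

\begin{proof}
\emph{Step 1: $\mathcal U$ is not empty.} Use coordinates $(x_0,x)\in\R\times\R^m$. For a cone over a bounded convex domain $\Omega\subset\{x_0=1\}$, the function $u=-\omega(1,\cdot)$ is the convex solution of
\[ J(u):=(-u)^{m+2}\det D^2u=1,\qquad u|_{\partial\Omega}=0 \]
(see \cite{Lof}). If $W$ is homogeneous of degree two and $u=-\sqrt{W(1,\cdot)}$ is convex, then $J(u)=|\det D^2(W/2)|$.

Choose a harmonic cubic polynomial $P$ with $D^3P\in\mathcal G$, and set
\[ W_1=P(x)\sum_{k\ge0}\alpha_k|x|^{2k}x_0^{-2k-1},\qquad \alpha_0=1,\quad \alpha_{k+1}=\frac{2k+1}{2k+m+6}\,\alpha_k. \]
The recursion says that $(\partial_0^2-\Delta)W_1=0$. Since $\alpha_k=O(k^{-(m+5)/2})$, the function $W_1$ is $C^2$ up to $|x|=x_0>0$. Extend it slightly further as a homogeneous $C^2$ function.

Put $W_\varepsilon=x_0^2-|x|^2+\varepsilon W_1$ and $u_\varepsilon=-\sqrt{W_\varepsilon(1,\cdot)}$. The function $u_\varepsilon$ is convex on the convex domain $\Omega_\varepsilon=\{W_\varepsilon(1,\cdot)>0\}$, which is close to the unit ball. We have
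\[ J(u_\varepsilon)=1+\tfrac\varepsilon2(\partial_0^2-\Delta)W_1+O(\varepsilon^2)=1+o(\varepsilon) \]
uniformly on $\Omega_\varepsilon$. On $|x|\le\frac12$ the error is $O(\varepsilon^2)$ with all derivatives.

Let $u$ be the exact solution on $\Omega_\varepsilon$. For convex functions with zero boundary values, $J(u')\ge J(u'')$ implies $u'\le u''$, as one sees at a positive maximum of $u'-u''$. Comparing $u$ with constant multiples of $u_\varepsilon$ gives $u-u_\varepsilon=o(\varepsilon)$. By Fact \ref{facts}(iv), this difference solves a linear elliptic equation on $|x|\le\frac12$ with uniformly controlled coefficients. Schauder estimates show that it is $o(\varepsilon)$ in $C^3$ near $0$.

Now $u_\varepsilon^2=1-|x|^2+\varepsilon P+O(|x|^5)$. So the cubic form over $x=0$ is $\frac\varepsilon4D^3P+o(\varepsilon)$, and the metric there tends to the Euclidean one. For small $\varepsilon\neq0$ the cone over $\Omega_\varepsilon$ lies in $\mathcal U$.

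\emph{Step 2: density.} We use a gluing argument in the spirit of Benz\'ecri \cite{Ben}. Let $\Omega$ be any convex body, and let $\Omega'$ be the base of a cone in $\mathcal U$. Intersect each with a ball slightly smaller than its circumscribed ball, and apply a similarity to $\Omega'$. We may thus assume that both lie in the same ball $\mathbb B$, and that they coincide with $\mathbb B$ near distinct boundary points $z$ and $z'$, respectively.

Let $\Phi$ be a hyperbolic projective automorphism of $\mathbb B$ which attracts to $z$ and repels from $z'$. The bodies $\Omega_j=\Omega\cap\Phi^j\Omega'$ converge to $\Omega$, while $\Phi^{-j}\Omega_j\to\Omega'$. So for large $j$ the cone over $\Omega_j$ lies in $\mathcal U$.
\end{proof}

\section{Results}\label{sec:res}

We now assemble the preceding lemmas. Cones are considered up to linear isomorphism.

\begin{theorem}\label{thm:A}
A cone $K\subset\R^4$ fails to be rigid if and only if it is
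\begin{enumerate}
\item[(W)] a warped cone $K_{\alpha,\beta}(K_0)$ with $K_0\not\cong L_3$, or
\item[(R)] ruled, or
\item[(S)] separable.
\end{enumerate}
Suppose $K\not\cong\R_+^4$. Then $\cC(K)$ is given by \eqref{two} in case (W), by \eqref{family} in case (S), and by \eqref{circle} if $K$ is ruled and not separable. In particular, the cubic form of every non-rigid cone lies in a continuous family of compatible forms.
\end{theorem}

\begin{proof}
The sets \eqref{two}, \eqref{circle} and \eqref{family} show that the three types are not rigid. The orthant is $K_{0,\infty}(\R^3_+)$. For any other non-rigid cone, apply Lemma \ref{lem:double} if $Q$ has a multiple eigenvalue everywhere, and Lemmas \ref{lem:simple} and \ref{lem:sepcone} otherwise.

In case (W), $\partial_r$ spans the simple eigenspace of $Q$, so the decomposition in Lemma \ref{lem:double} is the given one. If $a\equiv0$, then \eqref{two} and \eqref{circle} coincide. If $a\not\equiv0$, then \eqref{two} contains no circle centred at $0$, so $K$ is not ruled.
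\end{proof}

\begin{theorem}\label{thm:B}
A cone $K\subset\R^4$ is self-associated if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is self-dual and of none of the types (W), (R), (S);
\item[(b)] $K\cong K_0\times\R_+$, or $K\cong K_{\alpha,\beta}(K_0)$ with $0<\alpha,\beta<\infty$, where $K_0\not\cong L_3$ is one of the self-associated cones in Fact \ref{hil};
\item[(c)] $K$ is ruled and has a Killing field $\xi$ with $\mathcal L_\xi Z=iZ$.
\end{enumerate}
Class (c) contains the cones $K(z^k\,dz^2)$ on discs and $K(e^z\,dz^2)$ on strips. Apart from the orthant, none of these belongs to (b).

The sphere of $K$ has a continuous group of isometries which does not preserve $C$ if and only if (c) holds, or $K$ is of type (W) with $K_0$ self-associated.
\end{theorem}

\begin{proof}
Rigid cones give (a). The orthant is self-associated by Fact \ref{facts}(iii). It belongs to (b), and the rotations of its flat metric move $C$. We exclude it from now on.

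By Lemma \ref{lem:sepcone}, a separable cone is not self-associated and has no continuous group of isometries moving $C$. In particular it does not satisfy (c).

Let $K$ be ruled and not separable. The isometry group acts linearly on the circle \eqref{circle}, and has at most countably many components. So it is transitive if and only if its identity component acts non-trivially. This is condition (c). The examples come from Lemma \ref{lem:ads}.

It remains to consider type (W) with $a\not\equiv0$. Every isometry preserves the line field $\R\partial_r$ and the function $Q(e,e)=6a_0^2\varphi^{-8}$. So it acts by $r\mapsto\pm r+\mathrm{const}$ and induces an isometry of $h_0$. Conversely, isometries of $h_0$ lift. Hence the isometries are transitive on one circle of \eqref{two} if and only if $K_0$ is self-associated. As before, this happens if and only if a continuous group moves $C$.

If $K$ is self-associated, some isometry also sends $C$ to $-C$. It must reverse $r$ and preserve $\varphi$. The same reflection of $r$ then shows that $K_{\alpha,\beta}(L_3)$ is self-dual. Up to $t\mapsto-t$ and scaling of $t$, the parameters missing from (b) are $(0,1)$ and $(1,\infty)$. By \eqref{dual}, the cones $K_{0,1}(L_3)$ and $K_{1,\infty}(L_3)$ are dual to each other. Only the first has a three-dimensional face, so neither is self-dual. Thus (b) holds.

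Conversely, assume (b). By \eqref{two}, the associates of $K$ are the cones $K_{\alpha,\beta}(K_0')$ with $K_0'$ associated to $K_0$, and their duals. All of them are isomorphic to $K$, by \eqref{dual} and a scaling of $t$.
\end{proof}

\begin{theorem}\label{thm:C}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] The rigid cones in $\R^n$ contain a set which is open and dense in the Hausdorff topology. The only associates of a cone $K$ in this set are $K$ and $K^*$.
\item[(ii)] For every cone $K_0\subset\R^3$ other than $L_3$, the cone $K^n(K_0)\subset\R^n$ is irreducible and not rigid. It is self-associated exactly when $K_0$ is one of the cones in Fact \ref{hil}. Its sphere then has a one-parameter group of isometries which does not preserve the cubic form.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Lemma \ref{lem:high}. For (i), let $K\in\mathcal U$.

Suppose $n\ge5$. By Lemma \ref{lem:lin}, each $C'\in\cC(K)$ is a pointwise multiple of $C$ on an open set, and has the same norm. So $C'=\pm C$, and Lemma \ref{lem:U} gives the claim.

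Suppose $n=4$. Warped cones have a multiple eigenvalue of $Q$ everywhere, and ruled cones have a singular cubic everywhere. So $K$ is rigid or separable by Theorem \ref{thm:A}. Translations in $x_2$ give every separable cone a one-parameter group of unimodular automorphisms.

The cones with such a group form a closed set, as one sees by normalizing the generators and passing to a limit. The complement of this set is dense, because it contains the polyhedral cones with five extreme rays in general position among their extreme rays. Its intersection with $\mathcal U$ is open, dense, and consists of rigid cones.
\end{proof}

\section{Open problems}\label{sec:open}

Types (W) and (S) are explicit, and so is class (b). Ruled cones, on the other hand, are described only by a condition on the cubic form. We have not parametrized them, and we do not claim that our examples exhaust class (c).

\medskip

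\emph{Problem 1:} The ruled cones $K(\mathfrak q)$ and $K^4(K_0)$ are given by a holomorphic quadratic and a holomorphic cubic differential, respectively. Is there a parametrization of all ruled cones in $\R^4$ by pairs of such differentials? Which of them belong to class (c)?

\medskip

For $n\ge5$, Theorem \ref{thm:C} settles the generic case and provides exceptions, but it does not list all of them.

\medskip

\emph{Problem 2:} Classify the non-rigid cones in $\R^n$ for $n\ge5$.

\end{document}
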